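\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bgamma}{\bm{\gamma}}

\begin{document}
\title{A telescoping proof of the multiple series expression
 for Kawashima's Newton series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Kawashima showed that the Newton series interpolating a finite multiple
 harmonic sum is equal to a nested series of rational functions.
 We give a short proof by showing that every tail of the nested series is
 a factorial series with the same coefficients as the Newton series.
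 The proof works at a fixed point of the half-plane of convergence and
 needs no uniqueness theorem or analytic continuation.
\end{abstract}

\section{Introduction} \label{sec1}
The multiple zeta values (MZV's) are the real numbers
\[
 \zeta(k_1,\ldots,k_p)=\sum_{n_1>\cdots>n_p>0}
 \frac{1}{n_1^{k_1}\cdots n_p^{k_p}},
\]
where the $k_i$ are positive integers and $k_1\ge2$.
Kawashima \cite{K1} found a large family of relations among them by
interpolating the finite sums
\[
 S_{\balpha}(n)=\sum_{n\ge n_1\ge\cdots\ge n_s>0}
 \frac{1}{n_1^{\alpha_1}\cdots n_s^{\alpha_s}},
 \qquad n\in\N=\{0,1,2,\ldots\}.
\]
Here $\balpha=(\alpha_1,\ldots,\alpha_s)$ is a multi-index, that is, a
non-empty finite sequence of positive integers.
The interpolating function is the Newton series
\[
 F_{\balpha}(z)=\sum_{n=0}^{\infty}(-1)^n(\nabla S_{\balpha})(n)\binom zn,
 \qquad
 (\nabla a)(n)=\sum_{k=0}^n(-1)^k\binom nk a(k).
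\]

In \cite{K2} he attached a multiple series $G_{\bgamma}(z)$ to each
multi-index $\bgamma$. His main theorem \cite[Theorem 4.4]{K2} states that
\begin{equation}
 F_{\balpha}(z)=G_{\balpha^{\backprime}}(z),\qquad \re z>-\alpha_1^{*}.
 \label{main}
\end{equation}
(The notation is recalled in Sections \ref{sec2} and \ref{sec3}.)
For instance, for $\re z>-3$ it gives
\[
 F_{1,1,2}(z)=G_{1,3}(z)=\sum_{n_1\ge n_2>n_3>n_4>0}
 \left(\frac1{n_1}-\frac1{n_1+z}\right)\frac{1}{(n_2+z)n_3n_4}.
\]

The original proof has two stages. The first establishes (\ref{main}) for
$z\in\N$ by a combinatorial study of nested sums. The second passes to
complex $z$. It uses N\"orlund's theorem on expansions in Newton series
\cite{N}, a uniqueness theorem for such series, the abscissa of convergence
found in \cite{K1}, and analytic continuation.
Yamamoto \cite[Section 5]{Y2} gave a new proof of the first stage, based on
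the star version of the formula of Maesaka, Seki and Watanabe \cite{MSW}.
Followed by Kawashima's second stage, this is the simplest earlier proof
known to us. Takeyama and Tsuruta \cite{TT} recently proved a $q$-analogue
of (\ref{main}) along the same lines, with the identity theorem as the
second stage. For a survey of the functions $F_{\balpha}$, see \cite{Y1}.

The present paper proves (\ref{main}) without either stage.
Let $T_{\balpha}(m)$ be the part of $G_{\balpha^{\backprime}}(z)$ in which
all summation variables exceed $m$. We show that
\begin{equation}
 T_{\balpha}(m)=\sum_{n=1}^{\infty}(\nabla S_{\balpha})(n)
 \frac{(-z)_n}{(m+1)_n}, \label{tail}
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. The case $m=0$ is (\ref{main}).
The point is to take differences in $m$ rather than in $z$. A shift of $z$
affects factors throughout the multiple series, whereas a difference in $m$
only fixes the smallest variable. The two sides of (\ref{tail}) satisfy the
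same recurrence in $m$ and tend to zero, so they agree by induction on the
weight. The only outside facts used are binomial inversion and Gauss's
limit formula for the gamma function.

The argument is in the spirit of the connected sums of Seki and Yamamoto
\cite{SY} and of Akhilesh's recurrences for tails of MZV's \cite{A}.
At $z=-1$ the kernel $(-z)_n/(m+1)_n$ becomes the connector $m!\,n!/(m+n)!$
of \cite{SY}, and identity (\ref{kernel}) below extends the telescoping
used there. The connector of \cite{MSW} is also a quotient of two rising
factorials, and connected sums are applied to a finite analogue of
$F_{\balpha}$ in \cite[Section 5]{HMSW}. The recurrence in Lemma \ref{lemb}
is a form of the duality identity of Hoffman \cite{H} and Kawashima
\cite{K1}, and we include its proof. Our contribution is formula
(\ref{tail}) and the resulting proof of (\ref{main}), which we have not
found in the literature.

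Sections \ref{sec2}--\ref{sec4} contain the proof. As an application,
Section \ref{sec5} extends the formula for MZV's in \cite{K2} to tails.

\section{Multi-indices and the coefficients of the Newton series}
\label{sec2}
In this section, we fix notation and find a recurrence for
$\nabla S_{\balpha}$.

A multi-index $\balpha=(\alpha_1,\ldots,\alpha_s)$ is determined by its
weight $w=|\balpha|=\alpha_1+\cdots+\alpha_s$ and the set
\[
 J(\balpha)=\{\alpha_1,\ \alpha_1+\alpha_2,\ \ldots,\
 \alpha_1+\cdots+\alpha_{s-1}\}\subset\{1,\ldots,w-1\}.
\]
Let $\balpha^{*}=(\alpha_1^{*},\ldots,\alpha_t^{*})$ be the multi-index of
weight $w$ belonging to the complementary subset, and put
$\balpha^{\backprime}=(\alpha_t^{*},\ldots,\alpha_1^{*})$.
We write $\rho(\balpha)=\alpha_1^{*}$. This is the least positive integer
not in $J(\balpha)$.

\begin{definition}
 A multi-index $\balpha$ is of \emph{type I} if $1\in J(\balpha)$, that
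 is, if $\alpha_1=1$ and $s\ge2$. Otherwise it is of \emph{type II}.
 Its \emph{predecessor} is
 \[
  \bbeta=\begin{cases}
   (\alpha_2,\ldots,\alpha_s) & \text{(type I)},\\
   (\alpha_1-1,\alpha_2,\ldots,\alpha_s) & \text{(type II)}.
  \end{cases}
 \]
\end{definition}

The letter $\bbeta$ always denotes the predecessor of $\balpha$.
The predecessor of $(1)$ is the auxiliary index $(0)$ of weight zero, at
which our inductions start. We put $S_{(0)}(n)=n$, in agreement with the
general formula, and $\rho((0))=1$. For $|\balpha|\ge2$ we have
\begin{equation}
 J(\bbeta)=\{\,j-1 \mid j\in J(\balpha),\ j\ge2\,\}. \label{shift}
\end{equation}
Thus $\rho(\balpha)=\rho(\bbeta)+1$ for type I, while $\rho(\balpha)=1$ for
type II.

Put $b_{\balpha}=\nabla S_{\balpha}$, so that $b_{\balpha}(0)=0$, and let
$H_n=1+1/2+\cdots+1/n$. By the binomial theorem, $b_{(0)}(1)=-1$ and
$b_{(0)}(n)=0$ for $n\ne1$.

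\begin{lemma} \label{lemb}
 For any multi-index $\balpha$ and any $n\ge1$, we have
 \begin{equation}
  b_{\bbeta}(n)=\begin{cases}
   n\,b_{\balpha}(n) & \textup{(type I)},\\
   n\,b_{\balpha}(n)-(n-1)\,b_{\balpha}(n-1) & \textup{(type II)}
  \end{cases} \label{recb}
 \end{equation}
 and
 \begin{equation}
  |b_{\balpha}(n)|\le H_n^{|\balpha|}\,n^{-\rho(\balpha)}. \label{estb}
 \end{equation}
\end{lemma}

\begin{proof}
 Define operators on sequences by $(Ma)(n)=na(n)$ and
 $(Da)(n)=n(a(n)-a(n-1))$, with $(Da)(0)=0$. The identity
 $n\bigl(\binom nk-\binom{n-1}k\bigr)=k\binom nk$ gives $D\nabla=\nabla M$.
 Since $\nabla^2$ is the identity (binomial inversion), we also have
 $\nabla D=M\nabla$.

 For $n\ge1$ we have
 $(DS_{\balpha})(n)=n^{1-\alpha_1}S_{\alpha_2,\ldots,\alpha_s}(n)$, where
 the last factor is $1$ if $s=1$. Hence $S_{\bbeta}=DS_{\balpha}$ for type
 I, and $DS_{\bbeta}=MDS_{\balpha}$ for type II. Applying $\nabla$ gives
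 $b_{\bbeta}=Mb_{\balpha}$ and $Mb_{\bbeta}=DMb_{\balpha}$ respectively,
 which is (\ref{recb}).

 The bound (\ref{estb}) holds for $(0)$. It passes from $\bbeta$ to
 $\balpha$, because (\ref{recb}) gives $b_{\balpha}(n)=b_{\bbeta}(n)/n$ for
 type I, and
 \[
  n\,|b_{\balpha}(n)|=\Bigl|\sum_{k=1}^n b_{\bbeta}(k)\Bigr|
  \le H_n^{|\bbeta|}\sum_{k=1}^n\frac1k=H_n^{|\balpha|}
 \]
 for type II.
\end{proof}

\section{Tails of the multiple series} \label{sec3}
In this section, we recall the series $G_{\bgamma}(z)$ and read off a
recurrence for its tails.

For a multi-index $\bgamma$ of weight $w$, the series defined in
\cite{K2} is
\[
 G_{\bgamma}(z)=\sum\left(\frac1{n_1}-\frac1{n_1+z}\right)
 \prod_{i\in J(\bgamma)}\frac1{n_{i+1}+z}
 \prod_{i\in J(\bgamma^{*})}\frac1{n_{i+1}},
\]
summed over the integers $n_1\ge\cdots\ge n_w>0$ with $n_i>n_{i+1}$ for
$i\in J(\bgamma^{*})$. When $\bgamma=\balpha^{\backprime}$, we have
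$w-j\in J(\bgamma^{*})$ if and only if $j\in J(\balpha)$. The substitution
$m_j=n_{w+1-j}$ therefore turns $G_{\balpha^{\backprime}}(z)$ into the case
$m=0$ of the following series. From now on $z\in\C$ is fixed.

\begin{definition}
 For a multi-index $\balpha$ of weight $w$ and $m\in\N$, we put
 \[
  T_{\balpha}(m)=\sum\frac{z}{m_w(m_w+z)}
  \prod_{j\in J(\balpha^{*})}\frac1{m_j+z}
  \prod_{j\in J(\balpha)}\frac1{m_j},
 \]
 summed over the integers satisfying
 \begin{equation}
  m<m_1\le\cdots\le m_w,\qquad
  m_j<m_{j+1}\ \text{ for } j\in J(\balpha). \label{range}
 \end{equation}
 We also put $T_{(0)}(m)=z/(m+1)$. A pair $(\balpha,m)$, where possibly
 $\balpha=(0)$, is called \emph{allowed} if
 \[
  \re z+m+\rho(\balpha)>0.
 \]
\end{definition}

Suppose that $\balpha$ is a multi-index and $(\balpha,m)$ is allowed. Then
$(\balpha,m+1)$ is allowed. For type I, so is $(\bbeta,m+1)$. For type II,
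we have $\re z+m+1>0$, and so $(\bbeta,m)$ is allowed. Hence only allowed
pairs occur in the next lemma.

\begin{lemma} \label{lemT}
 Let $\balpha$ be a multi-index. If $(\balpha,m)$ is allowed, then
 $T_{\balpha}(m)$ converges absolutely and
 \begin{equation}
  T_{\balpha}(m)-T_{\balpha}(m+1)=\begin{cases}
   T_{\bbeta}(m+1)/(m+1) & \textup{(type I)},\\
   T_{\bbeta}(m)/(m+1+z) & \textup{(type II)}.
  \end{cases} \label{recT}
 \end{equation}
 Moreover, $T_{\balpha}(m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
 The integers $1,\ldots,\rho(\balpha)-1$ lie in $J(\balpha)$. So a factor
 $m_j+z$ occurs only for $j\ge\rho(\balpha)$, and then
 $m_j\ge m+\rho(\balpha)>-\re z$. It follows that $|m_j+z|\ge\delta m_j$
 for some constant $\delta>0$. The series is thus dominated by a multiple of
 $\sum_{k>m}H_k^{w-1}/k^2$. It converges absolutely, and its tails tend
 to zero.

 The left-hand side of (\ref{recT}) consists of the terms with $m_1=m+1$.
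 For $\balpha=(1)$ there is one such term, equal to $T_{(0)}(m)/(m+1+z)$.
 Let $w\ge2$. For type I, the variable $m_1$ contributes $1/(m+1)$ and
 imposes $m_2>m+1$. For type II, it contributes $1/(m+1+z)$ and imposes
 $m_2>m$. By (\ref{shift}), the sum over $m_2,\ldots,m_w$ is
 $T_{\bbeta}(m+1)$ or $T_{\bbeta}(m)$ respectively.
\end{proof}

\section{Factorial series expressions for the tails} \label{sec4}
In this section, we prove (\ref{tail}) and deduce (\ref{main}). Put
\[
 c_m(n)=\frac{(-z)_n}{(m+1)_n},\qquad
 U_{\balpha}(m)=\sum_{n=1}^{\infty}b_{\balpha}(n)\,c_m(n).
\]
Directly from the definition,
\begin{equation}
 c_m(n)=\frac{m+1+n}{m+1}\,c_{m+1}(n),\qquad
 c_m(n+1)=\frac{n-z}{m+1}\,c_{m+1}(n). \label{ratio}
\end{equation}
These give the identity on which the proof rests:
\begin{equation}
 c_m(n)-c_{m+1}(n)=\frac{n\,c_{m+1}(n)}{m+1}
 =\frac{n\bigl(c_m(n)-c_m(n+1)\bigr)}{m+1+z}, \label{kernel}
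\end{equation}
where the second equality requires $m+1+z\ne0$.
Gauss's formula $\lim_{n\to\infty}n^{1-x}(x)_n/n!=1/\Gamma(x)$, valid for
all $x\in\C$, shows that for fixed $m$
\begin{equation}
 c_m(n)=O\bigl(n^{-\re z-m-1}\bigr)\qquad(n\to\infty). \label{estc}
\end{equation}

\begin{proposition} \label{propU}
 For any allowed pair $(\balpha,m)$, the series $U_{\balpha}(m)$ converges
 absolutely and is equal to $T_{\balpha}(m)$.
\end{proposition}

\begin{proof}
 By (\ref{estb}) and (\ref{estc}), the $n$-th term of $U_{\balpha}(m)$ is
 $O\bigl(H_n^{|\balpha|}n^{-1-\sigma}\bigr)$ with
 $\sigma=\re z+m+\rho(\balpha)>0$, so the series converges absolutely.
 By (\ref{ratio}), $(m+1)|c_m(n)|$ is non-increasing in $m$ for each
 $n\ge1$. Hence $U_{\balpha}(m)=O(1/m)$ as $m\to\infty$.

 We prove the equality by induction on the weight. To begin with,
 $U_{(0)}(m)=-c_m(1)=z/(m+1)=T_{(0)}(m)$.
 If $\balpha$ is of type I, then (\ref{kernel}) and (\ref{recb}) give
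 \[
  U_{\balpha}(m)-U_{\balpha}(m+1)
  =\frac1{m+1}\sum_{n=1}^{\infty}n\,b_{\balpha}(n)\,c_{m+1}(n)
  =\frac{U_{\bbeta}(m+1)}{m+1}.
 \]
 If $\balpha$ is of type II, then summation by parts and (\ref{recb}) give
 \[
  \sum_{n=1}^{N}n\,b_{\balpha}(n)\bigl(c_m(n)-c_m(n+1)\bigr)
  =\sum_{n=1}^{N}b_{\bbeta}(n)\,c_m(n)-Nb_{\balpha}(N)\,c_m(N+1).
 \]
 Since $\rho(\balpha)=1$, the last term is
 $O\bigl(H_N^{|\balpha|}N^{-\sigma}\bigr)$ and tends to zero. So by
 (\ref{kernel}),
 \[
  U_{\balpha}(m)-U_{\balpha}(m+1)=\frac{U_{\bbeta}(m)}{m+1+z}.
 \]
 In both cases, (\ref{recT}) and the induction hypothesis show that
 $U_{\balpha}(m)-T_{\balpha}(m)$ is unchanged when $m$ is increased by one.
 As it tends to zero, it is zero.
\end{proof}

Kawashima's theorem is the case $m=0$.

\begin{theorem} \label{thm}
 Let $\balpha$ be a multi-index with
 $\balpha^{*}=(\alpha_1^{*},\ldots,\alpha_t^{*})$. For every $z\in\C$ with
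 $\re z>-\alpha_1^{*}$, the series $F_{\balpha}(z)$ and
 $G_{\balpha^{\backprime}}(z)$ converge absolutely, and
 \[
  F_{\balpha}(z)=G_{\balpha^{\backprime}}(z).
 \]
\end{theorem}

\begin{proof}
 The pair $(\balpha,0)$ is allowed, and $c_0(n)=(-1)^n\binom zn$.
 By Lemma \ref{lemT} and Proposition \ref{propU}, both series converge
 absolutely and
 $F_{\balpha}(z)=U_{\balpha}(0)=T_{\balpha}(0)=G_{\balpha^{\backprime}}(z)$.
\end{proof}

\section{A formula for tails of multiple zeta values} \label{sec5}
In this section, we compare Taylor coefficients in Proposition \ref{propU}.

For $|\balpha|\ge2$, the multi-index $\balpha^{*}$ is obtained from
$\bbeta^{*}$ by adding $1$ to the first entry (type I) or by prefixing an
entry $1$ (type II). Starting from $b_{(1)}(n)=-1/n$, the recurrence
(\ref{recb}) therefore yields the identity of Hoffman and Kawashima in its
explicit form
\begin{equation}
 b_{\balpha}(n)=-\sum_{n=n_1\ge\cdots\ge n_t>0}
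 \frac1{n_1^{\alpha_1^{*}}\cdots n_t^{\alpha_t^{*}}}. \label{hoffman}
\end{equation}

\begin{proposition}
 Let $\balpha$ be a multi-index of weight $w$, and let $m\ge0$ and $k\ge1$
 be integers. Let $E$ be the set of $(e_1,\ldots,e_w)\in\N^w$ with sum $k$
 such that $e_w\ge1$ and $e_j=0$ for $j\in J(\balpha)$. Then
 \[
  \sum_{E}\ \sum_{m_1,\ldots,m_w}\frac1{m_1^{e_1+1}\cdots m_w^{e_w+1}}
  =\sum_{\substack{n_1\ge\cdots\ge n_t>0\\ n_1=l_1>\cdots>l_k>0}}
  \frac{\binom{m+n_1}{m}^{-1}}
  {n_1^{\alpha_1^{*}}\cdots n_t^{\alpha_t^{*}}\,l_1\cdots l_k},
 \]
 where $m_1,\ldots,m_w$ run over the range \textup{(\ref{range})}.
\end{proposition}

\begin{proof}
 Take $z=-x$ with $0<x<1$. Expand $-T_{\balpha}(m)$ in powers of $x$ by
 geometric series, and expand $-U_{\balpha}(m)$ by (\ref{hoffman}) and
 \[
  c_m(n)=\binom{m+n}{m}^{-1}\,\frac xn\,
  \prod_{l=1}^{n-1}\Bigl(1+\frac xl\Bigr).
 \]
 All terms are positive, so they may be rearranged. The coefficients of
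 $x^k$ are the two sides of the assertion, and they agree by Proposition
 \ref{propU}.
\end{proof}

For $m=0$ this is the formula \cite[Proposition 5.3]{K2} for the
multi-index $\balpha^{\backprime}$. Kawashima showed there that its
instances with $k=1$ are together equivalent to the duality of MZV's.

\begin{thebibliography}{99}
\bibitem{A}
 P.~Akhilesh, \emph{Double tails of multiple zeta values},
 J. Number Theory \textbf{170} (2017), 228--249.
\bibitem{HMSW}
 M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe,
 \emph{The $\mathbb{Z}$-module of multiple zeta values is generated by ones
 for indices without ones}, arXiv:2505.07221.
\bibitem{H}
 M.~E.~Hoffman, \emph{Quasi-symmetric functions and mod $p$ multiple
 harmonic sums}, Kyushu J. Math. \textbf{69} (2015), 345--366.
\bibitem{K1}
 G.~Kawashima, \emph{A class of relations among multiple zeta values},
 J. Number Theory \textbf{129} (2009), 755--788.
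\bibitem{K2}
 G.~Kawashima, \emph{Multiple series expressions for the Newton series which
 interpolate finite multiple harmonic sums}, arXiv:0905.0243.
\bibitem{MSW}
 T.~Maesaka, S.~Seki and T.~Watanabe, \emph{Deriving two dualities
 simultaneously from a family of identities for multiple harmonic sums},
 arXiv:2402.05730.
\bibitem{N}
 N.~E.~N\"orlund, \emph{Le\c{c}ons sur les s\'eries d'interpolation},
 Gauthier-Villars, Paris, 1926.
\bibitem{SY}
 S.~Seki and S.~Yamamoto, \emph{A new proof of the duality of multiple zeta
 values and its generalizations}, Int. J. Number Theory \textbf{15} (2019),
 1261--1265.
\bibitem{TT}
 Y.~Takeyama and Y.~Tsuruta, \emph{Applications of a formula of
 Maesaka--Seki--Watanabe type for multiple harmonic $q$-sums},
 arXiv:2606.02123.
\bibitem{Y1}
 S.~Yamamoto, \emph{A note on Kawashima functions},
 Publ. Math. Besan\c{c}on (2019), no.~1, 151--163.
\bibitem{Y2}
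 S.~Yamamoto, \emph{Some remarks on Maesaka--Seki--Watanabe's formula for
 the multiple harmonic sums}, arXiv:2403.03498.
\end{thebibliography}
\end{document}
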